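# Shortest paths in dense distance graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mozes, Nussbaum and Weimann showed that shortest paths in the dense distance graph of an $r$-division of a planar graph can be computed in $O((n/\sqrt r)\log^2 r)$ time. We give a short proof. It uses the Monge heaps of Fakcharoenphol and Rao without modification, and it assumes no part of the analysis of Henzinger, Klein, Rao and Subramanian. It also removes the trade-off between preprocessing and running time in the original theorem.

## 1. Introduction

Let $G$ be an $n$-vertex plane digraph with nonnegative arc lengths. For $r\ge2$, an *$r$-division* partitions its edges into $O(n/r)$ *pieces* with $O(r)$ vertices each. Each piece $P$ has a set $\partial P$ of $O(\sqrt r)$ boundary vertices, which we call *terminals*. They lie on $O(1)$ faces of $P$ and include every vertex that $P$ shares with another piece. The *dense distance graph* (DDG) has an arc $uv$ of length $\mathrm{dist}_P(u,v)$ for every piece $P$ and all $u,v\in\partial P$. Put
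$$N=n/\sqrt r,\qquad\text{so that}\qquad \sum_P|\partial P|=O(N).$$

As in [MNW], we assume that $G$ has maximum degree 3. Section 7 removes this assumption. As usual, missing reverse arcs are added with a very large length. We treat the components of a piece as separate pieces, and ignore those without terminals.

### Previous results

Fakcharoenphol and Rao [FR] compute single-source shortest paths in the DDG in $O(N\log n\log r)$ time. Mozes, Nussbaum and Weimann [MNW, Theorem 2] removed the factor $\log n$. They proved two bounds:

- $O(N\log^2 r)$ time after $O(n\log r)$ preprocessing;
- $O(N\log^4 r)$ time after $O(N\log^2 r)$ preprocessing.

The second bound is for a DDG that is already available. It is used when the lengths are repeatedly changed by a price function. Gawrychowski and Karczmarz [GK] later obtained $O(N(\log^2 r/\log^2\log r+\log n\log^\varepsilon r))$. This is better for large $r$, but it does not imply the bounds above for small $r$.

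The proof in [MNW] adapts the linear-time planar algorithm of Henzinger, Klein, Rao and Subramanian [HKRS]. That algorithm processes vertices out of order, which Monge heaps do not allow. So [MNW] builds new Monge heaps that support reactivation, using dynamic range-minimum structures, and proves correctness by a simulation argument. The time analysis imports the Payoff Theorem of [HKRS, KM] and then accounts separately for "process debt" and "update debt".

### What is new

**Theorem.** *Given the DDG, in its standard representation by Monge matrices (Fact A), shortest paths from any terminal can be computed deterministically in $O(N\log^2 r)$ time, including all preprocessing. The same holds for nonnegative reduced lengths $\mathrm{dist}_P(u,v)+\pi(u)-\pi(v)$, where $\pi$ is a given price function.*

The representation takes $O(n\log r)$ time to compute from $G$. So the theorem contains both bounds of [MNW], and improves $\log^4 r$ to $\log^2 r$ in the second. The main contribution is the proof, which rests on three simplifications.

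1. **Monge heaps are never repaired.** A heap that receives an update out of order is abandoned in favour of brute force. This affects only $O(N/r^3)$ pieces, so the cost is negligible.
2. **Separator vertices are stored high in the recursion tree.** Each recursive call can then pay for its own heap updates, and there is no update debt.
3. **The recursion always makes two calls.** One short charging lemma and one recurrence then replace the debt accounting.

Recursion that stays in a region for a limited time is due to [HKRS]. Our good calls are essentially the stable invocations of [KM], and Lemma 3 is a form of the Payoff Theorem, proved here from scratch. Vertex copies and Fibonacci heaps are also used in [MNW]. Keeping separators at internal tree nodes is familiar from nested dissection.

## 2. Standard tools

We use Fibonacci heaps [FT] and three other tools. All of them predate [MNW] and are background there too. In a Fibonacci heap, delete-min takes logarithmic amortized time, while insert, find-min and decrease-key take constant amortized time.

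A matrix is *Monge* if $M[a,b]+M[a',b']\ge M[a,b']+M[a',b]$ whenever $a<a'$ and $b<b'$.

**Fact A (representation of the DDG [FR; K; MW, §4.4]).** In $O(n\log r)$ total time one can compute, for every piece $P$, a family of Monge matrices whose rows and columns are labelled by terminals of $P$, with the following properties.

- Each terminal labels $O(\log r)$ rows and columns.
- An entry with row label $u$ and column label $v$ is the length of a $u$–$v$ walk in $P$.
- For $u\ne v$, the least such entry is $\mathrm{dist}_P(u,v)$.

For terminals on a single face, these matrices are the blocks of the distance table obtained by recursively halving the cyclic order.

**Fact B (Monge heap [FR], with the static range-minimum structure of [KMNS]; see also [GK, §3]).** Let $M$ be a nonnegative Monge matrix with $k$ rows and columns in total, and with constant-time access to entries. There is a data structure with two operations:

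- *activate* a row $a$ with an offset $x_a$;
- *extract* a column attaining the current minimum, and report the row that attains it.

It maintains this minimum, namely the least $x_a+M[a,b]$ over active rows $a$ and unextracted columns $b$. It requires **Dijkstra order**: each row is activated at most once, with an offset no smaller than any minimum extracted earlier. The total time, including initialization, is $O(k\log k)$.

**Fact C (recursive division [KMS, Theorems 2 and 3], applied after triangulating).** Let $H$ be a planar graph with $h$ nodes, and let $q\ge2$. In $O(h)$ time one can compute a rooted tree of subgraphs of $H$, called *regions*, arranged in levels $1,\dots,L$, with the following properties.

- The root is $H$ and has level $L$. Each region above level 1 is the union of its children, which lie one level lower.
- Each level-$i$ region has $O(q^i)$ nodes.
- For $i<L$ there are $O(h/q^i)$ regions of level $i$. The set $S_i$ of nodes lying in more than one of them has size $O(h/q^{i/2})$.

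Under the theorem's hypothesis on $\pi$, adding $\pi(u)-\pi(v)$ to each entry keeps the matrices Monge and nonnegative. This can be done when the entry is read, so reduced lengths need no further attention.

## 3. A graph and a tree

**The graph $D$.** Its vertices are the terminals and the columns of all the matrices. For each entry $M[a,b]$ there is an arc of that length from the label of row $a$ to the column $b$. Each column has an arc of length 0 to its own label. The arcs are not stored explicitly.

By Fact A, distances between terminals are the same in $D$ as in the DDG. The number of vertices of $D$ is
$$m=O(N\log r).$$
We partition these vertices into *cells*. Each terminal is a cell by itself, and the columns of each matrix form a cell.

**The graph $H$.** Let $H$ be the bipartite graph that joins each piece to its terminals. It has size $O(N)$, and each terminal has degree at most 3.

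The graph $H$ is planar. Indeed, $G$ has maximum degree 3, so the edges of a piece $P$ at a terminal $v$ are consecutive around $v$. We can therefore move their ends to a new vertex adjacent to $v$ without losing planarity. After doing so for all $P$ and $v$, the pieces are disjoint connected subgraphs, and contracting them gives $H$.

Say that a terminal *owns* itself and that a piece *owns* the columns of its matrices. The ends of any arc of $D$ have adjacent owners in $H$. A node of $H$ and its neighbours together own $O(\sqrt r\log r)=O(r)$ vertices.

**The tree.** Apply Fact C to $H$ with $q=r^8$, so that $|S_i|=O(N/r^{4i})$. The *home* of a node of $H$ is the lowest common ancestor of the level-1 regions containing it. Attach every cell as a new leaf directly below the home of its owner.

Now replace each region by the set of vertices of $D$ in the cells below it, and call this set a *cluster*. Discard empty clusters. The children of a cluster, which may be clusters or cells, partition it. With constant-time lowest common ancestor queries [HT], the construction takes $O(m)$ time.

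An *entry vertex* of a cluster $R$ is a vertex of $R$ that has an in-neighbour outside $R$.

**Lemma 1.**

(a) *If an arc joins two cells, their parents are equal or one is an ancestor of the other.*

(b) *A level-$i$ cluster has $r^{O(i)}$ vertices, and hence $r^{O(i)}$ children.*

(c) *For $i<L$, each of the following is $O(N/r^{3i})$: the number of level-$i$ clusters, their total number of entry vertices, and the number of vertices in no level-$i$ cluster.*

*Proof.* (a) The edge of $H$ between the two owners lies in some level-1 region. Both homes are on the path from that region to the root.

(b) The owners of its vertices lie in one region, which has $O(r^{8i})$ nodes.

(c) Fact C bounds the number of clusters. A node outside $S_i$ has its home at level at most $i$. So a vertex in no level-$i$ cluster is owned by a node of $S_i$. By (a), the tail of an arc entering a level-$i$ cluster is such a vertex. Hence every entry vertex is owned by a neighbour of a node of $S_i$. Both counts are therefore $O(r|S_i|)=O(N/r^{3i})$. ∎

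## 4. The algorithm

Each vertex $v$ of $D$ has an estimate $d(v)$, initially $\infty$. Its *offer* is
$$o(v)=\min_{uv\in D}\bigl(d(u)+\ell(uv)\bigr),$$
except that the source $s$ always has $o(s)=0$.

A vertex is *pending* if $o(v)<d(v)$. To *scan* a pending vertex is to set $d(v):=o(v)$, and this number is the *value* of the scan. For a cell or cluster $X$, let $\mathrm{key}(X)$ be the least offer of a pending vertex in $X$, or $\infty$ if there is none. Section 6 explains how keys are maintained.

The algorithm calls Visit on the root until the root's key is $\infty$.

```
Visit(R):
    if key(R) = ∞: return
    X := a child of R of least key
    if X is a cell: scan a pending vertex of X of least offer
    else: Visit(X); Visit(X)
```

**Correctness.** Every finite estimate is the length of a walk from $s$, and there are only finitely many such lengths below any bound. Each call on the root lowers an estimate, so the algorithm stops. At that point $d(s)=0$ and $d(v)\le d(u)+\ell(uv)$ for every arc $uv$. Hence the estimates are the distances. As usual, the arcs that last set the estimates form a shortest-path tree.

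The *value* of a call Visit$(R)$ is $\mathrm{key}(R)$ at its start. We record three observations.

**(O1)** Successive scans of one vertex have strictly decreasing values.

**(O2)** A scan of $v$ with value $x$ changes offers only by lowering those of out-neighbours of $v$, to numbers at least $x$. So $\mathrm{key}(X)$ cannot decrease if $v\in X$, and cannot increase if $v\notin X$.

**(O3)** In a call of finite value $x$, the first scan has value $x$. All scans and calls nested in it have value at least $x$. This follows from the choice of $X$ and from (O2).

## 5. Counting calls

A call on $R$ is *good* if its value is finite and no later call on $R$ has a smaller value. By (O2), all calls on the root are good. A scan is *good* if the call that directly executes it is good, and *bad* otherwise.

The two calls in the last line of Visit form a *pair*. A pair is *broken* if its first call is good and its second is not.

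**Lemma 2.** *If a good call makes a pair of calls, the first of them is good. If it executes a scan, that vertex is never scanned again.*

*Proof.* Let the call be on $R$, have value $x$, and choose the child $X$. Its first call on $X$, or its scan in $X$, has value $x$. Every later call on $X$ or scan in $X$ is nested in this call or in a later call on $R$. By goodness and (O3), it has value at least $x$. This proves the first claim and, with (O1), the second. ∎

**Lemma 3.** *A cluster $R$ with $e$ entry vertices receives at most $e+1$ broken pairs.*

*Proof.* Let $(A,B)$ be a broken pair on $R$, other than the last pair on $R$. Some later call on $R$ has a smaller value than $B$. If $B$ has finite value, this holds because $B$ is not good. Otherwise it holds because the first call of every pair has finite value.

Let $z$ be the least value of a call on $R$ after $B$, and let $C$ be the earliest of these calls with value $z$. Then $C$ is good. All calls on $R$ strictly between $A$ and $C$ have value greater than $z$, so none of them is good. Thus $C$ is the next good call on $R$ after $A$.

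The call $C$ begins by scanning a vertex $v\in R$ with $o(v)=z<d(v)$. When $B$ started, we had $d(v)>z$ and $\mathrm{key}(R)>z$, and therefore $o(v)>z$. So between the starts of $B$ and $C$, an in-neighbour $u$ of $v$ was scanned with value at most $z$. By (O3), every scan inside $R$ in that period has value greater than $z$. Hence $u\notin R$, and $v$ is an entry vertex. Charge the pair to $v$.

Different broken pairs give different calls $C$, since $C$ is the next good call after the good call $A$. The values of the good calls on $R$ never decrease, so by (O1) these calls begin with different vertices. No entry vertex is charged twice. ∎

**Lemma 4.** *There are $O(m/2^i)$ calls at level $i$, and $O(N/r^3)$ bad scans.*

*Proof.* At level $i$, let $g_i$ be the number of good calls and $b_i$ the number of broken pairs. Let $a_i$ be the number of vertices whose cell has its parent at level $i$. Then $a_1\le m$. By Lemmas 1(c) and 3,
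$$a_{i+1},\ b_i=O(N/r^{3i})\qquad(1\le i<L).$$

By Lemma 2, a good call either scans a vertex for the last time or makes a pair whose first call is good. Such a pair contains two good calls unless it is broken. Therefore
$$g_1\le a_1,\qquad g_{i+1}\le a_{i+1}+\tfrac12(g_i+b_i).$$
Multiplying by $2^{i+1}$ and summing gives, since $r\ge2$,
$$2^Lg_L\le\sum_{i\le L}2^ia_i+\sum_{i<L}2^ib_i=O(m).$$
All calls on the root are good, and each call makes at most two calls. So level $i$ has at most $2^{L-i}g_L=O(m/2^i)$ calls.

Given a bad scan, take the outermost call enclosing it that is not good. Its caller is good, so by Lemma 2 it is the second call of a broken pair. A level-$i$ call encloses at most $2^{i}$ scans. The number of bad scans is thus at most $\sum_{i<L}2^ib_i=O(N/r^3)$. ∎

## 6. Implementation

It remains to maintain the keys. A scan affects its own cell and at most $O(\log r)$ other cells.

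### Keys of cells

A terminal stores its offer explicitly. We update it in constant time whenever a column with that label is scanned.

Each matrix starts with a Monge heap. A scan of a terminal $u$ activates the rows labelled $u$ with offset $d(u)$. A scan in the matrix's own cell is an extraction.

While Dijkstra order holds, an extracted column never becomes pending again, and each unextracted column has $d=\infty$. So the minimum in the Monge heap is exactly the key of the cell. By Fact B, all the Monge heaps together take $O(m\log r)$ time.

If an activation would violate Dijkstra order, we abandon that Monge heap permanently. From then on, after each scan of one of its columns or row labels, we read the whole matrix and recompute the key and a vertex attaining it. The matrices of one piece have $O((\sqrt r\log r)^2)=O(r^2)$ entries, and a scan concerns at most three pieces. So this brute force costs $O(r^2)$ per scan.

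To bound how often it is used, call the terminals and columns of a piece its *members*. Call the piece *quiet* if

1. it has the same home as all its terminals, and
2. none of its members ever has a bad scan.

All scans of members of a quiet piece are executed by good calls on a single cluster. Their values therefore never decrease, and each member is scanned at most once. So a quiet piece never abandons a Monge heap.

Condition 1 can fail only if the piece or one of its terminals is in $S_1$. This accounts for at most $3|S_1|$ pieces. Each bad scan violates condition 2 for at most three pieces. By Lemma 4, only $O(N/r^3)$ pieces are not quiet.

These pieces have $O(N/r^2)$ members in total. Each member has at most one good scan, and there are $O(N/r^3)$ bad scans altogether. Brute force is therefore used in $O(N/r^2)$ scans, at a total cost of $O(N)$.

### Keys of clusters

Each cluster keeps its children in a Fibonacci heap. A call on $R$ removes the chosen child $X$ by delete-min, and reinserts it with its current key just before returning. We maintain the invariant that every item present in a heap has its correct key. The key of a cluster with no child removed is then the minimum of its heap.

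Suppose a call on a level-$i$ cluster $R$ executes a scan in the cell $X$. The cell $X$ and all its ancestors are currently absent from the heaps, so they need no update.

Let $Y$ be another cell whose key changes. By (O2), the keys of $Y$ and of all clusters not containing the scanned vertex can only decrease. By Lemma 1(a), there are two cases.

- The parent of $Y$ is $R$ or an ancestor of $R$. One decrease-key in that parent's heap suffices.
- The parent of $Y$ is a proper descendant of $R$. We walk up from $Y$ to $R$, using at most $i$ decrease-keys.

A level-$i$ call thus directly performs at most one delete-min, one insertion and $O(i\log r)$ decrease-keys. By Lemma 1(b), these take $O(i\log r)$ amortized time. By Lemma 4, the total over all calls is
$$\sum_{i\ge1}O\!\left(\frac{m}{2^i}\cdot i\log r\right)=O(m\log r).$$

Building the tree, maintaining the cells and maintaining the clusters together take $O(m\log r)=O(N\log^2r)$ time. This proves the theorem. ∎

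## 7. Arbitrary degrees

The degree assumption is normally arranged before the division is computed. It can also be removed for a given division, even one whose pieces share edges. This costs $O(n)$ time once, and need not be repeated when the prices change.

We used the assumption only to make $H$ planar with terminals of degree at most 3. In general, contract each component of $G$ minus the terminals, subdivide each edge between two terminals, and remove parallel edges. Call the new nodes *bridges*. They form a planar bipartite graph with the terminals. Each bridge comes from within one piece, to which we assign it.

Delete the bridges of degree less than 2. Among the degree-2 bridges of a piece that have the same neighbours, keep only one. By Euler's formula, a piece with $t$ terminals retains at most $3t$ bridges of degree 2, and its other bridges have total degree at most $6t$. So the graph now has size $O(N)$.

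Use the bridges as pieces. Each bridge receives the submatrices of its piece's matrices whose rows and columns are labelled by its own terminals. Distances are preserved, because each entry is still the length of a walk, and every shortest path splits at terminals into paths through single bridges.

Finally, replace each terminal of degree greater than 3 by a path of copies, one for each incident edge in cyclic order. Join consecutive copies by a two-terminal piece with length 0 in both directions. The resulting $H$ is planar, has size $O(N)$, and has terminal degrees at most 3. The proof applies to it unchanged.

## References

- **[FR]** J. Fakcharoenphol and S. Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. *J. Comput. Syst. Sci.* 72 (2006), 868–889.
- **[FT]** M. L. Fredman and R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM* 34 (1987), 596–615.
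- **[GK]** P. Gawrychowski and A. Karczmarz. Improved bounds for shortest paths in dense distance graphs. ICALP 2018. arXiv:1602.07013.
- **[HKRS]** M. R. Henzinger, P. N. Klein, S. Rao and S. Subramanian. Faster shortest-path algorithms for planar graphs. *J. Comput. Syst. Sci.* 55 (1997), 3–23.
- **[HT]** D. Harel and R. E. Tarjan. Fast algorithms for finding nearest common ancestors. *SIAM J. Comput.* 13 (1984), 338–355.
- **[K]** P. N. Klein. Multiple-source shortest paths in planar graphs. SODA 2005, 146–155.
- **[KM]** P. N. Klein and S. Mozes. *Optimization Algorithms for Planar Graphs.* Book draft, planarity.org.
- **[KMNS]** H. Kaplan, S. Mozes, Y. Nussbaum and M. Sharir. Submatrix maximum queries in Monge matrices and partial Monge matrices, and their applications. *ACM Trans. Algorithms* 13 (2017). Preliminary version in SODA 2012.
- **[KMS]** P. N. Klein, S. Mozes and C. Sommer. Structured recursive separator decompositions for planar graphs in linear time. STOC 2013. arXiv:1208.2223.
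- **[MNW]** S. Mozes, Y. Nussbaum and O. Weimann. Faster shortest paths in dense distance graphs, with applications. arXiv:1404.0977 (2014). Journal version in *Theoret. Comput. Sci.* (2018).
- **[MW]** S. Mozes and C. Wulff-Nilsen. Shortest paths in planar graphs with real lengths in $O(n\log^2n/\log\log n)$ time. ESA 2010. arXiv:0911.4963.

Section and theorem numbers in citations refer to the arXiv versions.
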